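\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{shapes.geometric}

\newcommand{\maps}{\colon}
\newcommand{\Define}[1]{{\bf \boldmath{#1}}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\FinRel}{\mathrm{FinRel}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\rM}{\textbf{(M)}}
\newcommand{\rF}{\textbf{(F)}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
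\newtheorem{prop}[thm]{Proposition}

\title{Signal-Flow Diagrams over Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baez and Erbele presented the category of linear relations over a field in terms of signal-flow
diagrams. We present the category \(\FinRel_R\) of finitely generated linear relations over any
ring \(R\) for which it exists, namely any coherent ring. When \(R\) is commutative and regular, for
example a polynomial ring in any number of variables, one family of relations has to be added to the
laws of matrices and a Frobenius monoid: it says `kernel equals image' for exact sequences
\(R^5 \to R^3 \to R\). For polynomial rings in at least four variables, neither \(3\) nor \(5\) can
be lowered. This gives a complete calculus for linear constant-coefficient partial differential
equations, with rules whose size does not depend on the number of variables. Every excellent ring
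also has a presentation by relations of bounded size, but we construct a one-dimensional noetherian
domain that has none.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A signal-flow diagram describes a linear system by showing how signals are copied, added and acted
on by scalars. When the scalars form a field \(k\), such a diagram denotes a linear relation, and
Baez and Erbele \cite{BE} found a list of equations that suffices to transform a diagram into any
other denoting the same relation. Bonchi, Soboci\'nski and Zanasi \cite{BSZ} did so independently,
working over the field of fractions of a principal ideal domain. Fong, Rapisarda and Soboci\'nski
\cite{FRS} then treated the principal ideal domain \(k[s,s^{-1}]\) itself, without inverting its
nonzero elements.

Many rings of operators are not principal ideal domains. Signals depending on space as well as time
are acted on by a polynomial ring \(\mathbb C[\partial_1,\dots,\partial_d]\). Passing to its field of
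fractions loses too much, since it makes every harmonic function zero. But if we stay in the ring,
there is no echelon form, and a subsystem can need arbitrarily many equations. So it is not clear
that rules of bounded size can be enough.

Our main goal is to show that they are. We first extend the presentation of \cite{BE} to all coherent
rings, and determine exactly which sets of relations of a natural kind are complete. We then show
that over a regular ring, in any dimension, it is enough to know the facts about \emph{three
equations in one unknown with five compatibility conditions}. The source of these numbers is Bruns'
theorem on three-generated ideals \cite{Bruns}.

Section \ref{sigflow} sets up the diagrams and summarizes the results. Section \ref{states} relates
diagrams to finitely presented modules, and Section \ref{finrel} uses this to present \(\FinRel_R\).
Section \ref{regular} treats regular rings, and Section \ref{bounded} asks which other rings admit
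relations of bounded size. Section \ref{examples} gives two examples. In Section \ref{conclusions} we
compare the results with earlier work.

\section{Signal-flow diagrams}
\label{sigflow}

Let \(R\) be a ring, not necessarily commutative. Modules are right modules unless we say otherwise,
elements of \(R^n\) are columns, and matrices act on the left. A \Define{PROP} is a strict symmetric
monoidal category whose objects are the natural numbers, tensored by addition. A
\Define{linear relation} from \(m\) to \(n\) is a submodule of \(R^m \oplus R^n\). Under composition
of relations and direct sum, these form a PROP \(\Rel_R\).

We use the following generating morphisms:
\begin{enumerate}
\item scalar multiplication \(c \maps 1 \to 1\), \(x \mapsto cx\), for each \(c \in R\);
\item addition \(+ \maps 2 \to 1\) and zero \(0 \maps 0 \to 1\);
\item duplication \(\Delta \maps 1 \to 2\) and deletion \(! \maps 1 \to 0\);
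\item coaddition \(+^\dagger \maps 1 \to 2\) and cozero \(0^\dagger \maps 1 \to 0\), the converse
relations of \(+\) and \(0\).
\end{enumerate}
They obey two groups of relations.

\vskip 0.5em \noindent
\rM\ The matrix laws, which are relations (1)--(18) of \cite{BE}. These say that
\((+,0,\Delta,!)\) is a bicommutative bimonoid, that each scalar is a bimonoid endomorphism, and that
the scalars \(bc\), \(b+c\), \(1\) and \(0\) equal \(b \circ c\),
\(+ \circ (b \oplus c) \circ \Delta\), the identity and \(0 \circ {!}\), respectively.

\vskip 0.5em \noindent
\rF\ The Frobenius laws. These say that \((+^\dagger,0^\dagger)\) is a cocommutative comonoid, and
\[ (+ \oplus 1)(1 \oplus +^\dagger) = +^\dagger \circ + = (1 \oplus +)(+^\dagger \oplus 1), \qquad
   + \circ +^\dagger = 1, \qquad 0^\dagger \circ 0 = 1_0 . \]

Let \(P_R\) be the PROP with these generators and relations. By \rM, the generators (1)--(3) are
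comonoid homomorphisms, so they generate a category in which \(\oplus\) is the cartesian product
\cite{Fox}. The rest of \rM\ makes the object \(1\) a left \(R\)-module in that category. Hence there
is a map of PROPs \(\Mat(R) \to P_R\) from the PROP of matrices (compare \cite{BE,WW}). We will treat
matrices as diagrams and use matrix identities freely.

Put \(\gamma = +^\dagger \circ 0\) and \(\beta = 0^\dagger \circ +\). By \rF, these satisfy the
zigzag identities, so bending wires gives a bijection between morphisms \(m \to n\) and morphisms
\(0 \to m+n\). The latter are called \Define{states}. Codeletion is the state
\(!^\dagger = (1 \oplus {!}) \circ \gamma\), which denotes all of \(R\). For an \(r \times q\) matrix
\(A\) and a \(q \times p\) matrix \(B\), define
\[ \Ker(A) = \big(1_q \oplus (0^\dagger)^{\oplus r}\big) \circ
   \begin{bmatrix} 1_q \\ A \end{bmatrix} \circ (!^\dagger)^{\oplus q}, \qquad
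   \Img(B) = B \circ (!^\dagger)^{\oplus p} . \]
These states denote the kernel of \(A\) and the image of \(B\). So each exact sequence
\(R^p \xrightarrow{B} R^q \xrightarrow{A} R^r\) gives an \Define{exactness relation}
\(\Ker(A) = \Img(B)\). Reading downwards, with one wire standing for several, it looks like this:
\begin{center}
\begin{tikzpicture}[thick,
  light/.style={circle,draw,inner sep=1.6pt},
  dark/.style={circle,draw,fill,inner sep=1.6pt}]
\node[light] (t) at (0,1.6) {};
\node[draw,regular polygon,regular polygon sides=3,inner sep=1.8pt] (d) at (0,0.9) {};
\node[draw] (A) at (0.6,0) {\(A\)};
\node[dark] (z) at (0.6,-0.8) {};
\draw (t) -- (d) (A) -- (z);
\draw (d.corner 2) to[out=240,in=90] (-0.6,-1);
\draw (d.corner 3) to[out=300,in=90] (A);
\node at (1.7,0.3) {\(=\)};
\node[light] (u) at (2.7,1.6) {};
\node[draw] (B) at (2.7,0.3) {\(B\)};
\draw (u) -- (B) -- (2.7,-1);
\end{tikzpicture}
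\end{center}

The ring \(R\) is \Define{coherent} if every map \(R^q \to R\) has finitely generated kernel. Every
right noetherian ring is coherent. Over a coherent ring, kernels and images of maps between finitely
presented modules are finitely presented, so the finitely generated linear relations form a sub-PROP
\(\FinRel_R\) of \(\Rel_R\). Conversely, if these relations are closed under composition then \(R\) is
coherent, because \(\Ker(A)\) is built from them.

We need two further ways to read a diagram. In the \Define{direct interpretation} in a left module
\(V\), wires carry elements of \(V\) and the generators have their usual meanings. Relations \rM\ and
\rF\ hold there. An exactness relation holds if and only if \(V^p \to V^q \to V^r\) is exact, that is,
\(\Tor_1(\coker A, V) = 0\). Taking \(r = 1\), we obtain:
\begin{equation}
\label{flat}
\text{a left module obeying a complete set of relations for \(\FinRel_R\) is flat.}
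\end{equation}
In the \Define{mirror interpretation} in a right module \(M\), diagrams are read upwards, and a
matrix \(A\) acts on rows with entries in \(M\) by \(w \mapsto wA\). Thus \(+\) and \(0\) are read as
duplication and deletion, and we read \(+^\dagger\) and \(0^\dagger\) as the converses of these. Again
\rM\ and \rF\ hold.

A set of relations has \Define{bounded size} if there is a bound on the number of occurrences of
generators in its members. This is what it means to have finitely many rule schemes whose
parameters are scalars. In brief, we shall prove:
\begin{enumerate}
\item For any coherent \(R\), the PROP \(\FinRel_R\) is presented by \rM, \rF\ and the exactness
relations with \(r = 1\) (Theorem \ref{prescoh}).
\item If \(R\) is commutative and regular, those with \((p,q,r) = (5,3,1)\) suffice (Theorem
\ref{presreg}). These numbers are optimal (Theorem \ref{optimal}).
\item If \(R\) is excellent, \(\FinRel_R\) has a presentation of bounded size (Theorem
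\ref{presexc}). This fails for some noetherian domains (Theorem \ref{counter}).
\end{enumerate}

\section{States and modules}
\label{states}

In this section \(R\) is any ring. We show that in \(P_R\) one can manipulate states just as one
manipulates presentations of modules.

For a finite set \(X\), let \(S(X)\) be the set of states in \(P_R\) with outputs labelled by \(X\),
and let \(e_x\), for \(x \in X\), be the standard basis of \(R^X\). There are three operations on
states.
\begin{itemize}
\item A matrix \(f \maps R^X \to R^{X'}\) gives \(f_* s = f \circ s\). We omit \(f_*\) when \(f\)
comes from an inclusion \(X \subseteq X'\).
\item The sum \(s \vee t = [1_X \; 1_X] \circ (s \oplus t)\) makes \(S(X)\) a commutative monoid. Its
unit \(o\) is the zero matrix, and each \(f_*\) is a homomorphism. For states on disjoint sets of
wires, \(s \vee t = s \oplus t\).
\item The map \(\partial_y \maps S(X \sqcup \{y\}) \to S(X)\) attaches a cozero to the wire \(y\). We
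write \(\partial_Y\) for doing this to each \(y \in Y\).
\end{itemize}
By the interchange law, \(\partial_y\) commutes with matrices acting on the other wires, and
\(\partial_y(s \vee t) = s \vee \partial_y t\) when \(s \in S(X)\).

For \(v,w \in R^X\) and \(t \in S(X \sqcup \{y\})\), put
\[ \st{v \equiv w} = [v \; w] \circ \gamma, \qquad \st{v} = \st{v \equiv 0} = v \circ {!^\dagger},
   \qquad t[v] = [1_X \; v]_* t . \]
Thus \(t[v]\) comes from substituting \(v\) for \(e_y\). Cocommutativity gives
\(\st{v \equiv w} = \st{w \equiv v}\).

\begin{lemma}
\label{rules}
The following hold in \(P_R\):
\begin{enumerate}
\item \(\st{v \equiv v} = o\);
\item \(\st{v \equiv w} \vee t[v] = \st{v \equiv w} \vee t[w]\);
\item \(\partial_y(\st{v \equiv e_y} \vee t) = t[v]\);
\item \(\partial_y o = o\).
\end{enumerate}
\end{lemma}

\begin{proof}
Since \([v \; v] = v \circ +\), the law \(+ \circ +^\dagger = 1\) gives (1). The law
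\(0^\dagger \circ 0 = 1_0\) gives (4). The Frobenius law and unit law give
\((+ \oplus 1)(1 \oplus \gamma) = +^\dagger\), so
\[ \st{v \equiv w} \vee t[v] = [1_X \; v \; v \; w] \circ (t \oplus \gamma)
   = [1_X \; v \; w] \circ (1_X \oplus +^\dagger) \circ t . \]
The right side is symmetric in \(v\) and \(w\), proving (2). The same computation gives
\(\st{v \equiv e_y} \vee t = ([1_X \; v] \oplus 1) \circ (1_X \oplus +^\dagger) \circ t\), and (3)
follows from the counit law.
\end{proof}

\begin{lemma}
\label{span}
We have \(\st{v \equiv w} = \st{v - w}\). The state \(\st{v_1} \vee \dots \vee \st{v_n}\) depends only
on the submodule \(K\) generated by \(v_1,\dots,v_n\).
\end{lemma}

\begin{proof}
Lemma \ref{rules}(2) with \(t = \st{e_y - w}\) gives
\(\st{v \equiv w} \vee \st{v-w} = \st{v \equiv w}\). Applied to the pair \(v - w, 0\) and
\(t = \st{e_y + w \equiv w}\), it gives \(\st{v-w} \vee \st{v \equiv w} = \st{v-w}\). This proves the
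first claim.

Taking \(t = \st{u + e_y c}\) gives \(\st{v} \vee \st{u + vc} = \st{v} \vee \st{u}\). Hence, if
\(u \in K\), then in \(\st{v_1} \vee \dots \vee \st{v_n} \vee \st{u}\) we can reduce \(u\) to \(0\) one
term at a time, and \(\st{0} = o\). Two finite generating lists can now be compared with their union.
\end{proof}

We denote this state by \(\st{K}\). Clearly \(\st{K} \vee \st{K'} = \st{K + K'}\) and
\(f_*\st{K} = \st{fK}\).

Now let \(N\) be a finitely presented module and \(a \maps R^X \to N\) any homomorphism. Choose
\(b \maps R^Y \to N\), with \(Y\) finite, so that \([a \; b] \maps R^{X \sqcup Y} \to N\) is onto. Its
kernel \(K\) is finitely generated, and we define
\[ \st{N,a} = \partial_Y \st{K} \in S(X). \]
This does not depend on \(b\). Indeed, suppose we add an element \(y\) to \(Y\), and choose
\(v \in R^{X \sqcup Y}\) with the same image as \(e_y\). The new kernel is \(K + (v - e_y)R\), and
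\(\partial_y(\st{v \equiv e_y} \vee \st{K}) = \st{K}\) by Lemma \ref{rules}(3). Any two choices of
\(b\) can be compared with their union. In particular, isomorphic pairs \((N,a)\) give the same state,
and \(\st{N,a} = \st{\ker a}\) when \(a\) is onto.

\begin{lemma}
\label{normal}
These states have the following properties.
\begin{enumerate}
\item \(\st{N,a} \oplus \st{N',a'} = \st{N \oplus N', a \oplus a'}\).
\item \(\partial_y \st{N,a}\) is obtained by restricting \(a\) to the remaining basis vectors.
\item \(f_* \st{N,a} = \st{N',a'}\), where \(a' \maps R^{X'} \to N'\) is the pushout of \(a\) along
\(f\).
\item \(\st{K_0} \vee \st{N,a} = \st{N/aK_0, \bar a}\) for finitely generated \(K_0 \subseteq R^X\).
\item Every state in \(P_R\) equals some \(\st{N,a}\).
\item In \(\Rel_R\), the state \(\st{N,a}\) denotes \(\ker a\). Its mirror interpretation in \(M\) is
\(\{\varphi a : \varphi \in \Hom(N,M)\} \subseteq \Hom(R^X,M)\).
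\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the definition. For (3), note that
\(f_* \partial_Y \st{K} = \partial_Y \st{(f \oplus 1)K}\) and that
\(R^{X' \sqcup Y}/(f \oplus 1)K\) is the pushout. For (4), note that
\(\st{K_0} \vee \partial_Y \st{K} = \partial_Y \st{K_0 + K}\).

The states \(\st{N,a}\) include the empty diagram and \(\gamma = \st{e_1 - e_2}\). By (1)--(3) they
are closed under \(\oplus\), attaching a cozero, and applying a matrix. Since
\(+^\dagger = (+ \oplus 1)(1 \oplus \gamma)\), they are closed under attaching any generator. This
proves (5).

In \(\Rel_R\), the state \(\st{K}\) denotes \(K\), and \(\partial_Y\) intersects it with \(R^X\). In
the mirror interpretation, \(\st{K}\) denotes the homomorphisms to \(M\) that vanish on \(K\), and
\(\partial_Y\) restricts them to \(R^X\). This proves (6).
\end{proof}

Taking \(X\) empty, each finitely presented \(N\) gives a \Define{closed diagram}
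\(\chi(N) \maps 0 \to 0\). Closed diagrams form a commutative monoid, and Lemma \ref{rules}(4) says
that \(\chi(R) = 1\). Note also that
\[ \Ker(A) = \st{R^r, A}, \qquad \Img(B) = \st{\coker B, \pi}, \]
where \(\pi\) is the quotient map. For the first equation, take \(b = -1\) in the definition.

\section{A presentation of \(\FinRel_R\)}
\label{finrel}

Let \(g \maps N \to N'\) be an injection of finitely presented modules, and choose a surjection
\(a \maps R^X \to N\). By Lemma \ref{normal}(6), the relation
\[ E(g) : \qquad \st{N,a} = \st{N',ga} \]
holds in \(\Rel_R\). Its size can be bounded in terms of the numbers of generators and relations of
\(N\) and \(N'\). An exactness relation is the special case where \(g\) is the injection
\(\coker B \to R^r\).

Given a set \(W\) of such injections, let \(Q\) be the quotient of \(P_R\) by the relations \(E(w)\)
for \(w \in W\). Call an injection \(g \maps N \to N'\) of finitely presented modules
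\Define{neutral} if \(\st{N,a} = \st{N',ga}\) in \(Q\) for \emph{all} maps \(a \maps R^X \to N\).
Composites of neutral maps are neutral.

\begin{lemma}
\label{neutral}
If \(E(g)\) holds in \(Q\), then the pushout of \(g\) along any map to a finitely presented module is
neutral. In particular \(g\) is neutral.
\end{lemma}

\begin{proof}
Let \(a\) be the surjection used in \(E(g)\), and let \(g' \maps L \to L'\) be the pushout of \(g\)
along \(h \maps N \to L\). We must show \(\st{L,b} = \st{L',g'b}\). By Lemma \ref{normal}(2) we may
assume \(b \maps R^Z \to L\) is onto. Choose \(f \maps R^X \to R^Z\) with \(bf = ha\), and apply
\(\st{\ker b} \vee f_*(-)\) to both sides of \(E(g)\). The left side becomes
\(\st{\ker b} = \st{L,b}\), since \(f(\ker a) \subseteq \ker b\). The right side becomes
\(\st{L',g'b}\), by Lemma \ref{normal}(3) and (4).
\end{proof}

This already describes the relations definable by diagrams over an arbitrary ring.

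\begin{prop}
\label{anyring}
For any ring \(R\), the image of \(P_R\) in \(\Rel_R\) is presented by \rM, \rF\ and all the relations
\(E(g)\).
\end{prop}

\begin{proof}
By bending wires it suffices to compare states \(\st{N,a}\) and \(\st{N',a'}\) with
\(\ker a = \ker a'\). Then \(N\) and \(N'\) both inject into the pushout of \(a\) and \(a'\), which is
finitely presented. Both injections are neutral, so the states are equal.
\end{proof}

We want far fewer relations. From now on \(R\) is coherent. A module \(M\) is
\Define{\(W\)-injective} if for each \(w \maps N \to N'\) in \(W\), every map \(N \to M\) extends along
\(w\). It is \Define{FP-injective} if \(\Ext^1(N,M) = 0\) for all finitely presented \(N\). Over a
noetherian ring, this just means injective. Let \(G_0(R)\) be the Grothendieck group of finitely
presented modules with respect to short exact sequences, and let
\[ G_W = G_0(R) \big/ \big( [R],\ [\coker w] : w \in W \big). \]

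\begin{thm}
\label{criterion}
Let \(R\) be coherent. The relations \rM, \rF\ and \(E(w)\) for \(w \in W\) present \(\FinRel_R\) if
and only if
\begin{enumerate}
\item[(i)] every \(W\)-injective module is FP-injective, and
\item[(ii)] \(G_W = 0\).
\end{enumerate}
If {\rm (i)} holds, the closed diagrams of \(Q\) form a group isomorphic to \(G_W\).
\end{thm}

\begin{proof}
Assume (i). Let \(g \maps N \to N'\) be any injection of finitely presented modules, with cokernel
\(C\). We first show that in \(Q\),
\begin{equation}
\label{key}
\st{N',ga} = \chi(C) \oplus \st{N,a} \qquad \text{for all } a \maps R^X \to N .
\end{equation}

Embed \(N\) in a \(W\)-injective module \(M\) by the small object argument, as in \cite{ET}. That is,
well-order all pairs consisting of a member of \(W\) and a map from its domain to \(N\), form the
corresponding pushouts one after another, and repeat this procedure \(\omega\) times. Thus \(M\) is
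the union of a continuous well-ordered chain \((M_\alpha)\) with \(M_0 = N\), in which each
\(M_\alpha \to M_{\alpha+1}\) is a pushout of a member of \(W\).

We claim each finite subset of \(M_\alpha\) lies in a finitely presented submodule \(L \supseteq N\)
for which \(N \to L\) is neutral. This is clear for \(\alpha = 0\) and passes to limit ordinals.
Suppose \(M_{\alpha+1}\) is the pushout of \(w \maps U \to U'\) along \(U \to M_\alpha\). Write each
element of our finite set as a sum of elements of \(M_\alpha\) and \(U'\). By induction, choose
\(L \subseteq M_\alpha\) containing the first summands and the image of \(U\). The pushout
\(L \sqcup_U U'\) is an extension of \(U'/U\) by \(L\), so it embeds in \(M_{\alpha+1}\). It contains
our finite set, and \(L \to L \sqcup_U U'\) is neutral by Lemma \ref{neutral}. This proves the claim.

By (i), the inclusion \(N \to M\) extends to \(N'\). The image of the extension is finitely generated.
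So by the claim there are a neutral map \(j \maps N \to L\) and a map \(h \maps N' \to L\) with
\(hg = j\). The pushout of \(j\) along \(g\) is neutral, and there is an isomorphism
\[ N' \sqcup_N L \longrightarrow L \oplus C, \qquad (x,l) \mapsto (h(x) + l, \bar x). \]
Therefore
\[ \st{N',ga} = \st{L \oplus C, (ja,0)} = \chi(C) \oplus \st{L,ja} = \chi(C) \oplus \st{N,a}, \]
which is \eqref{key}.

With \(X\) empty, \eqref{key} says \(\chi(N') = \chi(C)\chi(N)\). By coherence, every finitely
presented module is the cokernel of an injection of finitely presented modules \(K \to R^n\). Since
\(\chi(R^n) = 1\), every closed diagram is invertible. Also \(\chi(\coker w) = 1\) for \(w \in W\),
since \(0 \to \coker w\) is a pushout of \(w\). So \(\chi\) defines a homomorphism from \(G_W\) onto
the group of closed diagrams.

If (ii) also holds, \eqref{key} shows that every injection is neutral. Applying this to
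\(\im a \to N\) gives \(\st{N,a} = \st{\ker a}\). So each state of \(Q\) is determined by the submodule
it denotes, and the submodules that occur are exactly the finitely generated ones. Bending wires, we
see that \(Q \to \FinRel_R\) is an isomorphism.

To see that \(\chi\) is injective on \(G_W\), consider the PROP of cospans
\(R^m \xrightarrow{f} N \xleftarrow{f'} R^n\) of finitely presented modules, composed by pushout. Such
a cospan defines the relation \(\{(x,y) : fx = f'y\}\), and this respects composition. Identify two
cospans if they define the same relation and their middle modules have the same class in \(G_W\).
This is a congruence, because in \(G_W\) we have
\[ [N \sqcup_{R^n} N'] = [N] + [N'] + [\ker(R^n \to N \oplus N')], \]
and the kernel depends only on the two relations. Send a matrix \(A\) to the cospan \((A,1)\), and send
\(+^\dagger\) and \(0^\dagger\) to the reverses of the cospans for \(+\) and \(0\). Relations \rM\
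hold. So does \rF: its last law holds because \([R] = 0\), and the others hold in any category of
cospans \cite{RSW}. Following the definition of \(\st{N,a}\), we see that it goes to the cospan
\(0 \to N \xleftarrow{a} R^X\). Hence each \(E(w)\) holds, and we have a functor on \(Q\) that recovers
\([N] \in G_W\) from \(\chi(N)\).

Finally, suppose the relations present \(\FinRel_R\). By Lemma \ref{normal}(6), the relation \(E(g)\)
holds in the mirror interpretation in \(M\) if and only if \(M\) is \(\{g\}\)-injective. So a
\(W\)-injective module is \(\{g\}\)-injective for all \(g\), and is thus FP-injective. This gives (i).
Since \(\FinRel_R\) has only one morphism \(0 \to 0\), (ii) follows.
\end{proof}

\begin{thm}
\label{prescoh}
For any coherent ring \(R\), the PROP \(\FinRel_R\) is presented by \rM, \rF\ and the exactness
relations for sequences \(R^p \to R^q \to R\). It suffices to take one sequence with image \(I\) for
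each finitely generated right ideal \(I\).
\end{thm}

\begin{proof}
Here \(W\) consists of the inclusions \(I \to R\), so \(M\) is \(W\)-injective if and only if
\(\Ext^1(R/I,M) = 0\) for all these \(I\). By coherence, each finitely presented module has a finite
filtration with factors of the form \(R/I\). This gives both conditions of Theorem \ref{criterion}.
\end{proof}

For example, suppose \(R\) is a domain in which each right ideal has two generators, such as a
Dedekind domain or a Weyl algebra in characteristic zero \cite{Stafford}. The kernel of a nonzero map
\(R^2 \to R\) is isomorphic to a right ideal, so sequences \(R^2 \to R^2 \to R\) suffice. For a field,
we can take \(W\) to be empty: \rM\ and \rF\ are already complete.

Baez and Erbele take a cup \(\cup\) and cap \(\cap\) as generators, and define \(+^\dagger\) and
\(0^\dagger\) by rotation. Our presentations translate to theirs. Their relations (1)--(22), (25) and
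(26) imply \rM\ and \rF. Their relation (29) gives \(\cup = \beta \circ (-1 \oplus 1)\), and then the
zigzag identities force \(\cap = (1 \oplus -1) \circ \gamma\). So the PROP with their generators and
these relations is a quotient of \(P_R\), and it still maps to \(\Rel_R\). It follows that in all our
theorems \rM\ and \rF\ may be replaced by these relations. In particular, their relations (23), (24),
(27), (28), (30) and (31) are redundant over a field.

\section{A presentation over regular rings}
\label{regular}

The relations in Theorem \ref{prescoh} do not have bounded size, even for \(k[x,y]\). We now remedy
this. A \Define{regular ring} is a commutative noetherian ring whose localizations at primes are
regular local rings. Call an ideal a \Define{\((3,5)\)-ideal} if it is the image of the second map in
an exact sequence \(R^5 \to R^3 \to R\). By padding Koszul complexes, we see that \(0\), \(R\), and
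every ideal generated by a regular sequence of length at most \(3\) are \((3,5)\)-ideals.

In the next three lemmas \(R\) is a regular domain. A finitely generated module \(Z\) satisfies
\((S_j)\) if \(\depth Z_\fp \ge \min(j,\hgt \fp)\) for every prime \(\fp\). Then \(Z_\fp\) is free when
\(\hgt \fp \le j\), by the Auslander--Buchsbaum formula. Every \(j\)th syzygy satisfies \((S_j)\).

The first two lemmas are due to Bruns \cite{Bruns}, and use the basic element method of Eisenbud and
Evans \cite{EE}. We include proofs because we need all the modules in the resolution to stay free.

\begin{lemma}
\label{basic}
Let \(Z\) satisfy \((S_j)\) and have rank \(\rho \ge j\), and let \(\pi \maps R^n \to Z\) be onto. Then
there is \(G \subseteq R^n\), spanned by \(\rho - j\) members of some basis, such that \(\pi\) is
injective on \(G\) and \(Z/\pi G\) satisfies \((S_j)\).
\end{lemma}

\begin{proof}
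By induction it suffices to assume \(\rho > j\) and factor out one basis vector. Consider primes
\(\fp\) of height at most \(j\). For a list \(z_1,\dots,z_m\) in \(Z\), let \(d_\fp\) be the dimension
of its span in \(Z \otimes \kappa(\fp)\), where \(\kappa(\fp)\) is the residue field. Call the list
\emph{good} if \(d_\fp \ge \min(m, j + 1 - \hgt \fp)\) for all these \(\fp\). The images of the
standard basis of \(R^n\) form a good list.

Given a good list with \(m \ge 2\), we find a good list of the form \(z_i' = z_i + z_m c_i\), for
\(1 \le i < m\). The required inequality is automatic except at primes with
\(d_\fp = j + 1 - \hgt \fp < m\). Such a prime is a generic point of the closed subset
\(\{\fq : d_\fq \le d_\fp\}\) of the open set where \(Z\) is locally free, since \(d_\fq > d_\fp\) for
\(\fq \subsetneq \fp\). So there are only finitely many, say \(\fp_1, \fp_2, \dots\) in order of
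nonincreasing height. We arrange, one prime at a time, that the \(z_i'\) span the same space as the
\(z_i\). If this fails at \(\fp_k\), then the \(z'_i\) span a space of dimension
\(d_{\fp_k} - 1 < m - 1\) there, so one of them lies in the span of the others. Add \(z_m c\) to it,
where \(c\) lies in the earlier primes but not in \(\fp_k\). This restores the span at \(\fp_k\) and
changes nothing at the earlier primes.

Repeating, we reach a good list with one member \(z = \pi(e)\), where
\(e = e_1 + \sum_{i > 1} e_i c_i\) is part of a basis. Then \(zR \cong R\), and \(Z/zR\) is free at
primes of height at most \(j\). At any other prime its depth is at least
\(\min(\depth Z_\fp, \hgt \fp - 1) \ge j\).
\end{proof}

\begin{lemma}
\label{bruns}
If \(Z_3\) satisfies \((S_3)\) and has rank \(3\), there is an exact sequence
\(0 \to Z_3 \to R^5 \to R^3 \to R\).
\end{lemma}

\begin{proof}
Suppose \(Z_j\) satisfies \((S_j)\) and has rank \(j \ge 1\). It is torsion-free, so generators of
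\(\Hom(Z_j,R)\) give an exact sequence \(0 \to Z_j \to R^n \to Z' \to 0\). At primes of height at most
\(j\) this splits, because \(Z_j\) is free there. At other primes \(\depth Z'_\fp \ge j - 1\). So
\(Z'\) satisfies \((S_{j-1})\). Adding free summands to \(R^n\) and \(Z'\), we may assume
\(\rank Z' \ge j-1\). Factor out the submodule \(G \subseteq R^n\) provided by Lemma \ref{basic}. It
meets \(Z_j\) trivially, so we obtain
\[ 0 \to Z_j \to R^{2j-1} \to Z_{j-1} \to 0, \]
where \(Z_{j-1}\) satisfies \((S_{j-1})\) and has rank \(j - 1\). Splice these sequences for
\(j = 3,2,1\).
\end{proof}

We also need the acyclicity criterion of Buchsbaum--Eisenbud and Northcott \cite[Thm.\ 9.1.6]{BH}. For
an ideal \(J = (x_1,\dots,x_n)\) and any module \(V\), let \(\grade(J,V)\) be \(n\) minus the top
degree of nonzero Koszul homology of \(x\) with coefficients in \(V\), or \(\infty\) if there is none.
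It does not depend on the generators, and it is monotone in \(J\). Let
\[ F : \quad 0 \to F_s \xrightarrow{\varphi_s} \cdots \xrightarrow{\varphi_1} F_0 \]
be a complex of finitely generated free modules. Put \(r_j = \sum_{l \ge j} (-1)^{l-j} \rank F_l\), and
let \(J_j\) be the ideal of \(r_j \times r_j\) minors of \(\varphi_j\). The criterion says that for
\(V \ne 0\), the complex \(F \otimes V\) is acyclic (exact in positive degrees) if and only if
\(\grade(J_j,V) \ge j\) for \(1 \le j \le s\).

\begin{lemma}
\label{test}
Let \(I\) range over the \((3,5)\)-ideals of \(R\).
\begin{enumerate}
\item If \(\Tor_1(R/I,V) = 0\) for all \(I\), then \(V\) is flat.
\item If \(\Ext^1(R/I,M) = 0\) for all \(I\), then \(M\) is injective.
\item The classes \([R/I]\) generate \(G_0(R)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let \(x\) be a regular sequence of length \(i \ge 1\), with Koszul complex \(K\). We claim some
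\((3,5)\)-ideal \(I\) has a free resolution \(F\) of \(R/I\), of length \(i\), whose last map is that
of \(K\). For \(i \le 3\), take \(F = K\). For \(i \ge 4\), the module \(\coker(K_4 \to K_3)\) is a
third syzygy of rank \(\binom{i-1}{2} \ge 3\). Lemmas \ref{basic} and \ref{bruns} give an acyclic
complex
\[ 0 \to K_i \to \cdots \to K_4 \to K_3/G \to R^5 \to R^3 \to R \]
of free modules. When \(i = 4\) we have \(G = 0\), so the last map is unchanged in all cases. Thus
\(r_i = 1\) and \(J_i = (x)\).

Assume \(V \ne 0\). We prove \(\grade((x),V) \ge i\) by induction on \(i\). Consider any acyclic complex
of finitely generated free modules of length less than \(i\). By the criterion for \(R\), each of its
ideals \(J_j\) is \(R\) or contains a regular sequence of length \(j\). By induction and the criterion
for \(V\), the complex stays acyclic after tensoring with \(V\). Applied to \(F_i \to \dots \to F_1\),
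this shows that \(F \otimes V\) is exact in degrees at least \(2\). It is exact in degree \(1\) because
\(\Tor_1(R/I,V) = 0\). The criterion now gives \(\grade((x),V) \ge i\). In other words,
\(\Tor_n(R/(x),V) = 0\) for all \(n \ge 1\).

We finish with an argument of Hochster and Huneke \cite{HH}. Fix a maximal ideal \(\fm\). We show by
descending induction on \(n \ge 1\) that \(\Tor_n(X,V)_\fm = 0\) for all finitely generated \(X\). This
holds for \(n > \hgt \fm\). For the inductive step it suffices to take \(X = R/\fp\). Since \(R\) is
Cohen--Macaulay, \(\fp\) is minimal over a regular sequence \(x\), so \(R/\fp\) embeds in \(R/(x)\),
with cokernel \(C\), say. Then \(\Tor_n(R/\fp,V)_\fm\) lies in an exact sequence between
\(\Tor_{n+1}(C,V)_\fm = 0\) and \(\Tor_n(R/(x),V)_\fm = 0\). Hence \(V\) is flat.

(2) Put \(V = \Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)\). For finitely generated \(X\) we have
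\(\Tor_1(X,V) \cong \Hom_{\mathbb Z}(\Ext^1(X,M),\mathbb Q/\mathbb Z)\). Now apply (1) and Baer's
criterion.

(3) Given \(X\), take a third syzygy \(Z\), with a free summand added so that its rank is at least
\(3\). Lemmas \ref{basic} and \ref{bruns} make \(Z/\pi G\) a third syzygy of \(R/I\) for a
\((3,5)\)-ideal \(I\). Modulo \([R]\), we get \([X] \equiv -[Z] \equiv -[Z/\pi G] \equiv [R/I]\).
Finally, \([R] = [R/0]\).
\end{proof}

\begin{thm}
\label{presreg}
For any regular ring \(R\), the PROP \(\FinRel_R\) is presented by \rM, \rF\ and the exactness
relations for sequences \(R^5 \to R^3 \to R\).
\end{thm}

\begin{proof}
For a domain, Lemma \ref{test} verifies both conditions of Theorem \ref{criterion}. In general \(R\) is
a finite product of regular domains. A \((3,5)\)-ideal of one factor times all the other factors is a
\((3,5)\)-ideal of \(R\), so the conditions can be checked one factor at a time.
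\end{proof}

\begin{thm}
\label{optimal}
Let \(R\) be a regular ring of dimension at least \(4\) that contains a field. Any set of exactness
relations that, with \rM\ and \rF, presents \(\FinRel_R\) includes one for a sequence
\(R^p \to R^q \to R^r\) with \(p \ge 5\), \(q \ge 3\) and \(r \ge 1\).
\end{thm}

\begin{proof}
Choose a prime \(\fp\) of height \(4\), and let \(V\) be a third syzygy of \(\kappa(\fp)\) over
\(R_\fp\). Then \(\Tor_1^R(C,V) = \Tor_4^{R_\fp}(C_\fp,\kappa(\fp))\) for every \(C\). In particular
\(V\) is not flat. By \eqref{flat}, one of our relations \(\Ker(A) = \Img(B)\) fails in \(V\), so
\((\coker A)_\fp\) has projective dimension \(4\). After localizing at \(\fp\), the modules \(\im A\),
\(\im B\) and \(\ker B\) are therefore nonfree first, second and third syzygies. The syzygy theorem of
Evans and Griffith \cite{EG} says that a nonfree finitely generated \(j\)th syzygy over a regular local
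ring containing a field has rank at least \(j\). Hence \(r \ge 1\), \(q \ge 1 + 2\) and
\(p \ge 2 + 3\).
\end{proof}

\section{Presentations of bounded size}
\label{bounded}

It is natural to hope that every commutative noetherian ring admits a presentation of bounded size. We
prove this under a mild condition, and then show that the condition cannot be omitted. The condition
is:
\begin{equation}
\label{J}
\text{for each prime \(\fp\) there is \(f \notin \fp\) such that \((R/\fp)_f\) is regular.}
\end{equation}
It holds for all excellent rings, and so for all complete noetherian local rings and all finitely
generated commutative algebras over a field or \(\mathbb Z\).

\begin{thm}
\label{presexc}
If a commutative noetherian ring \(R\) satisfies \eqref{J}, then \(\FinRel_R\) has a presentation of
bounded size.
\end{thm}

\begin{proof}
Say \(W\) \emph{handles} a finitely generated module \(X\) if \([X] = 0\) in \(G_W\) and
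\(\Ext^1_R(X,M) = 0\) for every \(W\)-injective \(M\). Such modules are closed under extensions. We show
by noetherian induction that for each prime \(\fp\), some set \(W_\fp\) whose relations have bounded
size handles all finitely generated \(R/\fp\)-modules. The union of the \(W_\fp\) over the minimal
primes then handles every finitely generated module, and Theorem \ref{criterion} applies.

Put \(D = R/\fp\), and choose \(f\) as in \eqref{J}. Let \(W'\) be the union of the \(W_\fq\) over the
finitely many primes \(\fq\) minimal over \(\fp + fR\). It handles every finitely generated
\(D\)-module killed by a power of \(f\).

For each exact sequence \(D_f^5 \to D_f^3 \to D_f\), clear denominators to obtain a complex
\(D^5 \xrightarrow{B} D^3 \xrightarrow{a} D\). Put \(I = \im a\) and \(N = \coker B\). The homology of
this complex is killed by some \(f^n\), so there is a map \(\sigma \maps I \to N\) sending \(ax\) to
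the class of \(f^n x\). It becomes an isomorphism when \(f\) is inverted. Let \(g \maps N \to N'\) be the
pushout of \(I \to D\) along \(\sigma\). Then \(g\) is injective, its cokernel is \(D/I\), and \(g_f\)
is isomorphic to the inclusion \(I_f \to D_f\). Over \(D\), the module \(N\) has \(3\) generators and
\(5\) relations, and \(N'\) has \(4\) generators and \(8\) relations. Since \(\fp\) is finitely
generated, the relations \(E(g)\) over \(R\) have bounded size. Let \(W_\fp\) consist of \(W'\), all
these maps \(g\), and the inclusion \(\fp \to R\).

The exact sequence \(G_0(D/fD) \to G_0(D) \to G_0(D_f) \to 0\) and Lemma \ref{test}(3) show that every
finitely generated \(D\)-module has class zero in \(G_{W_\fp}\).

Now let \(M\) be \(W_\fp\)-injective, and put \(M' = \Hom_R(D,M)\). Since \(\Ext^1_R(D,M) = 0\), change
of rings gives \(\Ext^1_R(X,M) \cong \Ext^1_D(X,M')\) for all \(D\)-modules \(X\). So it remains to
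show that \(M'\) is injective over \(D\). We know that maps into \(M'\) extend along each \(g\), and
that \(\Ext^1_D(T,M') = 0\) when \(T\) is finitely generated and killed by a power of \(f\).

Let \(\Gamma \subseteq M'\) consist of the elements killed by a power of \(f\). By the Artin--Rees
lemma, a map from an ideal \(J \subseteq D\) to \(\Gamma\) vanishes on \(J \cap f^n D\) for some \(n\).
It thus gives a map \((J + f^nD)/f^nD \to M'\). This extends to \(D/f^nD\), and the extension lands in
\(\Gamma\). So \(\Gamma\) is injective, and \(M' = \Gamma \oplus M''\). Multiplication by \(f\) is
injective on \(M''\), and it is onto because \(M''/fM'' \cong \Ext^1_D(D/fD,M'') = 0\). Thus \(M''\) is
a \(D_f\)-module, and maps into it extend along each \(I_f \to D_f\). By Lemma \ref{test}(2) it is
injective over \(D_f\), and hence over \(D\).
\end{proof}

The bound in this theorem must depend on \(R\), as the next lemma shows.

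\begin{lemma}
\label{local}
Let \(K \subseteq L\) be fields of characteristic \(2\) such that \([L:K] = 2^n\), with \(n \ge 1\), and
\(K\) contains the squares of all elements of \(L\). Put \(O = L[t]_{(t)}\) and \(S = K + tO\). Then
\(S\) is an excellent local domain and \(O\) is not flat over \(S\). However, every relation with fewer
than \(n\) scalars that holds in \(\FinRel_S\) also holds in the direct interpretation in \(O\).
\end{lemma}

\begin{proof}
The ring \(O = L \otimes_K K[t]_{(t)}\) is finite over \(K[t]_{(t)}\). Hence so is \(S\), which is
therefore excellent. It is local, with maximal ideal \(tO\). If \(O\) were flat over \(S\) it would be
free of rank one, but \(O/tO = L\) has dimension \(2^n\) over \(S/tO = K\).

Let \(c_1,\dots,c_s\) be the scalars in the relation, with \(s < n\). The field
\(E = K(t)(c_1,\dots,c_s)\) has degree at most \(2^s\) over \(K(t)\), so it is smaller than \(L(t)\).
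The ring \(O' = O \cap E\) is a discrete valuation ring, and \(O/O'\) is a nonzero finitely generated
torsion-free \(O'\)-module. Thus \(O = O' \oplus U\), with \(U\) a nonzero free \(O'\)-module. The
subring \(S' = S \cap E = K + tO'\) contains the \(c_i\), and \(S = S' \oplus tU\). So, as
\(S'\)-modules, \(O'\) is a direct summand of \(S\), and \(O\) is a finite direct sum of copies of
\(O'\). A relation holds in a direct sum if and only if it holds in each summand. The result follows.
\end{proof}

We now assemble these singularities in a single ring, in the manner of examples of Nagata and Hochster
\cite{Hochster}.

\begin{thm}
\label{counter}
There is a one-dimensional commutative noetherian domain \(R\) such that in every presentation of
\(\FinRel_R\) on our generators, or on those of \cite{BE}, the number of scalars in a relation is
unbounded.
\end{thm}

\begin{proof}
Let \(\Omega\) be the field of rational functions over \(\mathbb F_2\) in variables \(t_n\) and
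\(y_{n,1},\dots,y_{n,n}\), for \(n \ge 1\). Let \(L_n\) be the subfield generated by all the variables
except \(t_n\). Define \(K_n \subseteq L_n\) in the same way, but with \(y_{n,1},\dots,y_{n,n}\)
replaced by their squares. Put
\[ O_n = L_n[t_n]_{(t_n)}, \qquad S_n = K_n + t_n O_n, \qquad
   \widetilde R = \bigcap_n O_n, \qquad R = \bigcap_n S_n . \]
Each element of \(\Omega\) lies in \(K_m\) for all large \(m\). So each nonzero element of
\(\widetilde R\) is a unit times a monomial in the \(t_n\). Since \(t_m + t_n\) is a unit for
\(m \ne n\), the nonzero primes of \(\widetilde R\) are the ideals \(t_n \widetilde R\). The square of
any element of \(\widetilde R\) lies in \(R\). Hence the nonzero primes of \(R\) are the ideals
\(\fm_n = R \cap t_n O_n\). They are maximal, and each nonzero element lies in only finitely many.

Any element of \(S_n\) can be multiplied into \(R\) by a monomial in the \(t_m\) with \(m \ne n\). It
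follows that \(R_{\fm_n} = S_n\), which is noetherian by Lemma \ref{local}. A nonzero ideal of \(R\) is
generated by any one nonzero element \(x\) of it, together with local generators at the finitely many
maximal ideals containing \(x\). So \(R\) is noetherian.

Suppose a complete set of relations has fewer than \(n\) scalars in each member. These relations hold
in \(R\), and so in \(S_n\), because localization is exact. By Lemma \ref{local} they hold in \(O_n\).
By \eqref{flat}, \(O_n\) is flat over \(R\), and hence over \(S_n\). This contradicts Lemma
\ref{local}.
\end{proof}

\section{Two examples}
\label{examples}

Our first example is partial differential equations. Let \(R = \mathbb C[\partial_1,\dots,\partial_d]\)
act on the space \(M\) of smooth complex functions on \(\mathbb R^d\). Draw signal-flow diagrams using
scalars, \(+\), \(0\), \(\Delta\), \(!\) and the converse relations \(\Delta^\dagger\), \(!^\dagger\).
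The \Define{behavior} of a diagram is the set of smooth signals on its external wires that extend to
consistent smooth signals on all its wires. Let \(\mathbf{(F')}\) be the laws \rF\ for
\((\Delta^\dagger, !^\dagger, \Delta, !)\) in place of \((+,0,+^\dagger,0^\dagger)\).

\begin{cor}
\label{pde}
Two such diagrams have the same behavior if and only if they are related by \rM, \(\mathbf{(F')}\) and
the following rules. For each exact sequence \(R^5 \xrightarrow{B} R^3 \xrightarrow{a} R\), there is a
rule saying that the system
\[ a_1 u = w_1, \qquad a_2 u = w_2, \qquad a_3 u = w_3 \]
has a solution \(u\) if and only if \(wB = 0\).
\end{cor}

\begin{proof}
Turn the diagrams upside down, exchanging \(\Delta, !, \Delta^\dagger, !^\dagger\) with
\(+, 0, +^\dagger, 0^\dagger\) and \(+, 0\) with \(\Delta, !\). This preserves \rM, since \(R\) is
commutative. It turns the other rules into those of Theorem \ref{presreg}, and the behavior into the
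mirror interpretation in \(M\). By the Ehrenpreis--Malgrange--Palamodov theorem and work of Oberst
\cite{Oberst}, \(M\) is an injective cogenerator of the category of \(R\)-modules. By injectivity and
Lemma \ref{normal}(6), the state \(\st{N,a}\) is interpreted as the set of maps \(R^X \to M\) vanishing
on \(\ker a\). Since \(M\) is a cogenerator, this set determines \(\ker a\). So two diagrams have the
same behavior exactly when their mirror images agree in \(\FinRel_R\).
\end{proof}

For \(d = 3\), one of these rules says that a vector field is a gradient exactly when its curl
vanishes. For large \(d\), the corresponding fact has \(d\) equations and \(\binom d2\) conditions. It
is not one of the rules, but it can be derived from them. The same proof treats difference equations on
\(\mathbb Z^d\) over a field \(k\), taking \(R = k[s_1^{\pm 1},\dots,s_d^{\pm 1}]\) and
\(M = \Hom_k(R,k)\). The case \(d = 1\) is the setting of \cite{FRS}.

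Our second example shows why condition (ii) of Theorem \ref{criterion} is needed. Let \(R\) be a
Dedekind domain. Add to \rM\ and \rF\ only the relations saying that nonzero scalars are injective,
that is, the exactness relations for \(0 \to R \xrightarrow{c} R\). The \(W\)-injective modules are the
divisible ones, which are injective, so (i) holds. But
\(G_0(R) \cong \mathbb Z \oplus \mathrm{Cl}(R)\) and \([R/cR] = 0\). Thus \emph{the closed diagrams form
the ideal class group of \(R\)}, and these relations are complete exactly when \(R\) is a principal
ideal domain. For \(R = \mathbb Z[\sqrt{-5}]\) there is just one closed diagram that cannot be rewritten
as the empty one, namely \(\chi(R/(2, 1 + \sqrt{-5}))\).

\section{Conclusions}
\label{conclusions}

We end by placing these results among earlier ones. Wadsley and Woods \cite{WW} presented linear
\emph{maps} over any commutative rig. For linear \emph{relations}, the presentations in \cite{BE,BSZ}
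concern fields, and that of \cite{FRS} uses the existence of pushouts in \(\Mat(R)\) for a principal
ideal domain \(R\). We work instead with finitely presented modules, where pushouts always exist.

The closest general result we know is due to Fong and Zanasi \cite{FZ}. They characterize relations and
corelations in suitable categories, including abelian ones, by a pushout. This yields presentations
with all morphisms of the category as generators, and equations indexed by pullback and pushout
squares. Proposition \ref{anyring} rests on the same observation as their theorem: corelations are
cospans modulo monomorphisms. What we add is the passage to signal-flow generators, the exact
criterion of Theorem \ref{criterion}, and the upper and lower bounds on the size of the relations.

Section \ref{states} follows a known principle, that adding a Frobenius structure to an algebraic
theory produces cospans of finitely presented algebras. Versions appear in the work of Di Liberti,
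Loregian, Nester and Soboci\'nski \cite{DLNS} and, for commutative algebras, of Gao, Shaikh and
Kissinger \cite{GSK}. The pairs \((N,a)\) are familiar in the model theory of modules as free
realizations of positive primitive formulas \cite{Prest}. Herzog \cite{Herzog} gave a complete calculus
for implications between such formulas over any ring and related it to a Grothendieck group. His
calculus concerns implications valid in all modules, and its rules involve matrices of arbitrary size.

Two questions remain open. We do not know exactly which noetherian rings admit a presentation of
bounded size: Theorem \ref{presexc} gives a sufficient condition, and Theorem \ref{counter} shows that
some condition is needed. Also, Theorem \ref{optimal} is a statement about exactness relations. It does
not rule out smaller rules of a different form.

\begin{thebibliography}{99}

\bibitem{BE} J.~C.~Baez and J.~Erbele, Categories in control, \emph{Theory Appl.\ Categ.} \textbf{30}
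(2015), 836--881.

\bibitem{BSZ} F.~Bonchi, P.~Soboci\'nski and F.~Zanasi, Interacting Hopf algebras, \emph{J.\ Pure
Appl.\ Algebra} \textbf{221} (2017), 144--184.

\bibitem{Bruns} W.~Bruns, ``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei
Elementen erzeugten Ideals, \emph{J.\ Algebra} \textbf{39} (1976), 429--439. English translation by
S.~D.~Sanyal, arXiv:1012.5551.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge
University Press, 1998.

\bibitem{DLNS} I.~Di Liberti, F.~Loregian, C.~Nester and P.~Soboci\'nski, Functorial semantics for
partial theories, \emph{Proc.\ ACM Program.\ Lang.} \textbf{5} (POPL) (2021).

\bibitem{EE} D.~Eisenbud and E.~G.~Evans, Generating modules efficiently: theorems from algebraic
\(K\)-theory, \emph{J.\ Algebra} \textbf{27} (1973), 278--305.

\bibitem{ET} P.~C.~Eklof and J.~Trlifaj, How to make Ext vanish, \emph{Bull.\ London Math.\ Soc.}
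\textbf{33} (2001), 41--51.

\bibitem{EG} E.~G.~Evans and P.~Griffith, The syzygy problem, \emph{Ann.\ of Math.} \textbf{114}
(1981), 323--333.

\bibitem{FRS} B.~Fong, P.~Rapisarda and P.~Soboci\'nski, A categorical approach to open and
interconnected dynamical systems, \emph{Proceedings of LICS 2016}. arXiv:1510.05076.

\bibitem{FZ} B.~Fong and F.~Zanasi, Universal constructions for (co)relations: categories, monoidal
categories, and props, \emph{Log.\ Methods Comput.\ Sci.} \textbf{14}(3:14) (2018).

\bibitem{Fox} T.~Fox, Coalgebras and cartesian categories, \emph{Comm.\ Algebra} \textbf{4} (1976),
665--667.

\bibitem{GSK} D.~Gao, R.~A.~Shaikh and A.~Kissinger, Graphical algebraic geometry: from ideals and
varieties to quantum calculi, arXiv:2605.13993.

\bibitem{Herzog} I.~Herzog, Linear algebra over a ring, arXiv:0909.0436.

\bibitem{Hochster} M.~Hochster, Non-openness of loci in Noetherian rings, \emph{Duke Math.\ J.}
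\textbf{40} (1973), 215--219.

\bibitem{HH} M.~Hochster and C.~Huneke, Infinite integral extensions and big Cohen--Macaulay algebras,
\emph{Ann.\ of Math.} \textbf{135} (1992), 53--89.

\bibitem{Oberst} U.~Oberst, Multidimensional constant linear systems, \emph{Acta Appl.\ Math.}
\textbf{20} (1990), 1--175.

\bibitem{Prest} M.~Prest, \emph{Purity, Spectra and Localisation}, Cambridge University Press, 2009.

\bibitem{RSW} R.~Rosebrugh, N.~Sabadini and R.~F.~C.~Walters, Generic commutative separable algebras
and cospans of graphs, \emph{Theory Appl.\ Categ.} \textbf{15} (2005), 164--177.

\bibitem{Stafford} J.~T.~Stafford, Module structure of Weyl algebras, \emph{J.\ London Math.\ Soc.}
\textbf{18} (1978), 429--442.

\bibitem{WW} S.~Wadsley and N.~Woods, PROPs for linear systems, arXiv:1505.00048.

\end{thebibliography}

\end{document}
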